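\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newcommand{\I}{\mathcal I}
\renewcommand{\S}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\oplus}
\newcommand{\io}{\iota}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Presentations for partial wreath products via local monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary monoid $M$, Clark and East found presentations for the wreath products of $M$ with the symmetric inverse monoid $\I_n$, the symmetric inverse category $\I$, and the singular ideal $\Sing(\I_n)$. We give short proofs of all of them, assuming only Moore's presentation for the symmetric group. The hardest case, $M\wr\Sing(\I_n)$, is reduced to the easiest by passing to a local monoid isomorphic to $M\wr\I_{n-1}$. The argument needs no prior presentation for $\Sing(\I_n)$, and shows that six of the original families of relations are redundant.
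\end{abstract}

\tableofcontents

\section{Introduction}

Defining relations for the symmetric group $\S_n$ are due to Moore \cite{Moore}, and for the symmetric inverse monoid $\I_n$ to Popova \cite{Popova}. The singular ideal $\Sing(\I_n)=\I_n\setminus\S_n$ is harder to handle, since it contains no permutations with which to move its generators around. Presentations for it were found by East \cite{East06,East15}. For singular wreath products of full transformations see \cite{Feng}, and for recent work on relations in transformation monoids and their ideals see \cite{AMW,RY}.

Labelling the strings of partial bijections by elements of a monoid $M$ produces the wreath products considered here. Clark and East \cite{CE} obtained presentations for
\begin{itemize}
\item the monoid $M\wr\I_n$ \cite[Theorems 3.22 and 3.29]{CE},
\item the category $M\wr\I$ \cite[Theorems 4.11 and 4.17]{CE}, and
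\item the semigroup $M\wr\Sing(\I_n)$ \cite[Theorem 5.37]{CE}.
\end{itemize}
The last is their most difficult result, and they point out that the general theory of \cite{CDEGZ} does not reach it. Their proof first develops normal forms for an auxiliary semigroup of tuples, $\Sing(M_0^n)$. It then separates each word into a tuple and a partial permutation, and adjusts the two factors until their supports match. The second factor is dealt with by quoting the presentation for $\Sing(\I_n)$ from \cite{East15}, which is the case $M=\{1\}$ of the theorem.

Our main purpose is to give a simpler proof of this result, stated below as Theorem \ref{thm:main}. The idea is that a singular element has a \emph{hole} in its domain and a hole in its image, and that both holes can be moved reversibly to position $n$. So if $T$ is the semigroup defined by the presentation, and $e_n$ is the idempotent that deletes string $n$, then it is enough to identify the local monoid $e_nTe_n$. Permutations are available there, and a single sliding rule (Lemma \ref{lem:slide}) shows that they act as they should. It follows that $e_nTe_n\cong M\wr\I_{n-1}$.

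This replaces both the normal forms for singular tuples and the appeal to \cite{East15}, whose presentation becomes a corollary. Six of the twenty-one families of relations in \cite[Theorem 5.37]{CE} are never used, and can therefore be omitted. We also give brief proofs of the other presentations in \cite{CE}, without assuming any presentation for $\I_n$ or $\I$, or the general theorems of \cite{EastCat}.

All the presentations are those of Clark and East, and the techniques have familiar sources. The factorisation in Subsection \ref{ss:first} is the usual one for factorisable inverse monoids \cite{EEF}; see \cite{CDEGZ} for a broad generalisation. Passing to $e_nTe_n$ imitates the passage from a groupoid to a vertex group \cite{Higgins}, and Lemma \ref{lem:generate} is an argument of Reidemeister--Schreier type; cf.~\cite{Ruskuc}. Producing permutations by moving a hole around a circuit is standard for sliding puzzles \cite{Wilson}. The use of one-sided units in Section \ref{sec:cat}, and the translation into tensor generators, come from \cite{EastCat,CE}.

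Section \ref{sec:prelim} fixes notation. Sections \ref{sec:mon}, \ref{sec:cat} and \ref{sec:sing} treat the monoid, the category and the singular semigroup, in that order. A reader interested only in the main theorem needs just Section \ref{sec:prelim}, Subsection \ref{ss:first}, Lemma \ref{lem:labels} and Subsection \ref{ss:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Wreath products}

For $n\in\N=\{0,1,\ldots\}$ put $\bn=\{1,\ldots,n\}$. Maps act on the right and are composed from left to right, and $\tau_{i,j}$ is the transposition of $i$ and $j$. Throughout, $M$ is a monoid and $M_0=M\cup\{0\}$ is the result of adjoining a new zero. The support of $\ba\in M_0^n$ is $\supp(\ba)=\{i:a_i\ne0\}$.

The category $M\wr\I$ has object set $\N$. A morphism $m\to n$ is a pair $(\ba,\alpha)$, where $\alpha$ is an injective partial map $\mathbf m\to\bn$, and $\ba\in M_0^m$ has support $\dom(\alpha)$. One pictures a string from $i$ to $i\alpha$, with label $a_i$, for each $i\in\dom(\alpha)$. By $\dom$ and $\im$ of the pair we mean those of $\alpha$. Composition joins strings and multiplies labels:
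\[
(\ba,\alpha)(\bb,\beta)=(\mathbf c,\alpha\beta),\qquad\text{where $c_i=a_ib_{i\alpha}$ for $i\in\dom(\alpha\beta)$.}
\]
Placing pictures side by side defines a further operation $\op$. This makes $M\wr\I$ a \emph{tensor category}, by which we mean a strict monoidal category with object monoid $(\N,+)$. In any such category we write $\io_n$ for the identity at $n$, and we have $\io_m\op\io_n=\io_{m+n}$ and the \emph{interchange law} $(ab)\op(cd)=(a\op c)(b\op d)$.

The endomorphism monoid at $n$ is $M\wr\I_n$. Its elements with $\alpha\notin\S_n$ form the ideal $M\wr\Sing(\I_n)$. We regard a partial bijection as having label $1$ on every string, and a tuple $\ba$ as the pair $(\ba,\operatorname{id}_{\supp(\ba)})$. Thus
\begin{equation}\label{eq:factor}
\ba\pi=(\ba,\pi|_{\supp(\ba)})\qquad\text{for $\ba\in M_0^n$ and $\pi\in\S_n$.}
\end{equation}

\subsection{Presentations}

We fix a monoid presentation $\langle X_M:R_M\rangle$ for $M$, in which the letter $x$ represents $\ol x\in M$, and we put $X_0=X_M\cup\{0\}$. The empty word is $\io$. In all lists of relations, $x$ and $y$ range over $X_M$, $z$ over $X_0$, and $(u,v)$ over $R_M$. Unless stated otherwise, indices take all values for which the letters exist. A superscript on a word is applied to each of its letters.

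Each theorem below assigns to every generator $g$ an element $\ol g$ of a concrete structure. That these elements satisfy the relations is seen by following the strings involved, of which there are at most four. There is thus an induced morphism $w\mapsto\ol w$ from the presented structure to the concrete one, which we call \emph{evaluation}. The theorem asserts that evaluation is bijective. We calculate in the presented structure itself, so an equation between words means that it follows from the relations.

The only theorem we quote is the following.

\begin{theorem}[Moore \cite{Moore}]\label{thm:Moore}
Via $s_i\mapsto\tau_{i,i+1}$, the group $\S_n$ has the monoid presentation with generators $s_1,\ldots,s_{n-1}$ and relations
\begin{equation}\label{Cox}
s_i^2=\io,\qquad s_is_j=s_js_i\ \text{ if $|i-j|>1$},\qquad s_is_js_i=s_js_is_j\ \text{ if $|i-j|=1$}.
\end{equation}
\end{theorem}

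We use the universal property of presentations in the following form.

\begin{lemma}\label{lem:univ}
Let $S$ be a monoid with a given presentation, and let $Q$ be a monoid generated by elements that correspond to the generators of $S$ and satisfy its relations. If a morphism $\theta:Q\to S$ sends these elements to the corresponding generators, then $\theta$ is an isomorphism. The same holds for categories.
\end{lemma}

\begin{proof}
The hypotheses give a surjective morphism $\psi:S\to Q$ such that $\psi\theta$ is the identity.
\end{proof}

\section{\boldmath The monoid $M\wr\I_n$}\label{sec:mon}

\subsection[First presentation for $M\wr\I_n$]{\boldmath First presentation for $M\wr\I_n$}\label{ss:first}

Take letters $s_i$ ($1\le i<n$) and $z^{(i)}$ ($z\in X_0$, $i\in\bn$), and write $e_i=0^{(i)}$. The letter $s_i$ evaluates to $\tau_{i,i+1}$. The letter $z^{(i)}$ evaluates to the tuple with $\ol z$ in position $i$ and $1$ elsewhere, where $\ol0=0$. The relations are \eqref{Cox} and
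\begin{gather}
u^{(i)}=v^{(i)},\qquad e_iz^{(i)}=e_i=z^{(i)}e_i,\label{A1}\\
x^{(i)}y^{(j)}=y^{(j)}x^{(i)},\qquad e_iz^{(j)}=z^{(j)}e_i\qquad\text{if $i\ne j$},\label{A2}\\
s_iz^{(i)}=z^{(i+1)}s_i,\qquad s_iz^{(j)}=z^{(j)}s_i\quad\text{if $j\ne i,i+1$},\label{A3}\\
e_ie_{i+1}s_i=e_ie_{i+1}.\label{A4}
\end{gather}
For each $i$, relations \eqref{A1} present a copy of $M_0$, and \eqref{A2} makes these copies commute. So \eqref{A1} and \eqref{A2} together present the direct product $M_0^n$.

\begin{theorem}\label{thm:mon}
For $n\ge0$, relations \eqref{Cox} and \eqref{A1}--\eqref{A4} present the monoid $M\wr\I_n$.
\end{theorem}

\begin{proof}
Let $Q$ be the presented monoid. Theorem \ref{thm:Moore} and the preceding observation give morphisms $\S_n\to Q:\pi\mapsto\wh\pi$ and $M_0^n\to Q:\ba\mapsto\wh\ba$. By \eqref{A3} and $s_i^2=\io$, the equation
\begin{equation}\label{eq:conj}
\wh\pi^{-1}z^{(j)}\wh\pi=z^{(j\pi)}
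\end{equation}
holds for adjacent transpositions $\pi$, and hence for all $\pi\in\S_n$. So every element of $Q$ has the form $\wh\ba\wh\pi$, and its value is given by \eqref{eq:factor}. Evaluation is surjective because every partial permutation of $\bn$ extends to a permutation.

Suppose $\wh\ba\wh\pi$ and $\wh\bb\wh\sigma$ have the same value. Then $\ba=\bb$, and $\pi\sigma^{-1}$ fixes $\supp(\ba)$ pointwise, so it is a product of transpositions $\tau_{i,j}$ with $a_i=a_j=0$. For such $i,j$ we have $\wh\ba=\wh\ba e_ie_j$, while conjugating \eqref{A4} gives $e_ie_j\wh\tau_{i,j}=e_ie_j$. Hence $\wh\ba\wh\tau_{i,j}=\wh\ba$. It follows that $\wh\ba\wh\pi\wh\sigma^{-1}=\wh\ba$, that is, $\wh\ba\wh\pi=\wh\bb\wh\sigma$.
\end{proof}

\subsection[Second presentation for $M\wr\I_n$]{\boldmath Second presentation for $M\wr\I_n$}

Now take the alphabet $\{s_1,\ldots,s_{n-1}\}\cup X_0$, writing $e$ for the letter $0$, and let $z\in X_0$ evaluate as $z^{(1)}$ did. The relations are \eqref{Cox} and
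\begin{gather}
u=v,\qquad ez=e=ze,\qquad s_iz=zs_i\quad\text{if $i\ge2$},\label{B1}\\
xs_1ys_1=s_1ys_1x,\qquad es_1zs_1=s_1zs_1e,\qquad es_1e=es_1es_1,\label{B2}
\end{gather}
where \eqref{B2} is absent for $n=1$.

\begin{theorem}
For $n\ge1$, relations \eqref{Cox}, \eqref{B1} and \eqref{B2} present the monoid $M\wr\I_n$.
\end{theorem}

\begin{proof}
Define $\wh\pi$ as before. By \eqref{B1}, $z$ commutes with $\wh\pi$ whenever $\pi$ fixes $1$. We may therefore define $z^{(i)}=\wh\pi^{-1}z\wh\pi$ using any $\pi$ with $1\pi=i$. These elements satisfy \eqref{eq:conj}, and hence \eqref{A3}. Each relation in \eqref{A1}, \eqref{A2} and \eqref{A4} is conjugate to its instance with $i=1$ and $j=2$. These instances are listed in \eqref{B1} and \eqref{B2}, after cancelling $s_1^2$ in the case of \eqref{A4}. Now apply Theorem \ref{thm:mon} and Lemma \ref{lem:univ}.
\end{proof}

\section{\boldmath The category $M\wr\I$}\label{sec:cat}

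\subsection[Category presentation for $M\wr\I$]{\boldmath Category presentation for $M\wr\I$}

Form a digraph on $\N$ whose loops at $n$ are copies $s_{i;n}$ and $z^{(i;n)}$ of the generators in Theorem \ref{thm:mon}, with $e_{i;n}=0^{(i;n)}$. For a loop $g$ at $n$, let $g^+$ be the corresponding loop at $n+1$. Add edges $\lambda_n:n\to n+1$ and $\rho_n:n+1\to n$, each evaluating to the partial map that is the identity on $\bn$. Impose the relations of Theorem \ref{thm:mon} at every vertex, together with
\begin{equation}\label{C}
\lambda_n\rho_n=\io_n,\qquad \rho_n\lambda_n=e_{n+1;n+1},\qquad g\lambda_n=\lambda_ng^+,\qquad \rho_ng=g^+\rho_n
\end{equation}
for all $n\in\N$ and all loops $g$ at $n$.

\begin{theorem}\label{thm:cat}
These generators and relations present the category $M\wr\I$.
\end{theorem}

\begin{proof}
In the presented category, let $K_n$ be the monoid generated by the loops at $n$. Evaluation maps $K_n$ bijectively onto $M\wr\I_n$, by Theorem \ref{thm:mon} and Lemma \ref{lem:univ}. Also $\rho_nK_n\lambda_n\subseteq\rho_n\lambda_nK_{n+1}\subseteq K_{n+1}$, by \eqref{C}.

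Fix $N$. For $m\le N$ put $p_m=\lambda_m\cdots\lambda_{N-1}$ and $q_m=\rho_{N-1}\cdots\rho_m$, so that $p_mq_m=\io_m$. For $w:m\to n$ with $m,n\le N$, put $w^\circ=q_mwp_n$. Then
\[
w=p_mw^\circ q_n\qquad\text{and}\qquad(w_1w_2)^\circ=w_1^\circ w_2^\circ.
\]
The first paragraph gives $w^\circ\in K_N$ for $w\in K_m$, and we have $\lambda_m^\circ=\rho_m^\circ=\io_m^\circ$ for $m<N$. Thus $w^\circ\in K_N$ for every path $w$ whose vertices are at most $N$.

If $\ol w_1=\ol w_2$, then for large $N$ the elements $w_1^\circ$ and $w_2^\circ$ lie in $K_N$ and have the same value. They are therefore equal, and so $w_1=w_2$. Finally, any $a:m\to n$ in $M\wr\I$ equals $\ol p_m(\ol q_ma\ol p_n)\ol q_n$ for $N\ge m,n$. The middle factor lies in $M\wr\I_N$, so evaluation is surjective.
\end{proof}

\subsection[Tensor presentation for $M\wr\I$]{\boldmath Tensor presentation for $M\wr\I$}

Take generators $X:2\to2$, $U:1\to0$, $V:0\to1$ and $x:1\to1$ ($x\in X_M$). They evaluate respectively to $\tau_{1,2}$, the two empty maps, and a single string labelled $\ol x$. With $I=\io_1$, the relations are $R_M$ (reading the empty word as $I$) and
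\begin{gather}
XX=\io_2,\qquad (X\op I)(I\op X)(X\op I)=(I\op X)(X\op I)(I\op X),\label{D1}\\
VU=\io_0,\qquad X(U\op I)=I\op U,\qquad (V\op I)X=I\op V,\label{D2}\\
X(x\op I)=(I\op x)X,\qquad xU=U,\qquad Vx=V.\label{D3}
\end{gather}

\begin{theorem}
These generators and relations present $M\wr\I$ as a tensor category.
\end{theorem}

\begin{proof}
In the presented tensor category, put $E=UV$ and
\begin{gather*}
s_{i;n}=\io_{i-1}\op X\op\io_{n-i-1},\qquad e_{i;n}=\io_{i-1}\op E\op\io_{n-i},\qquad x^{(i;n)}=\io_{i-1}\op x\op\io_{n-i},\\
\lambda_n=\io_n\op V,\qquad\rho_n=\io_n\op U.
\end{gather*}
By Lemma \ref{lem:univ}, it suffices to show that these satisfy the relations of Theorem \ref{thm:cat} and generate under composition.

Relations that commute letters on disjoint strings, including the last two in \eqref{C}, follow from the interchange law. After removing identity strings on either side, each remaining relation is a defining relation, the definition of $E$, or one of
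\[
EE=Ex=xE=E,\qquad X(E\op I)=(I\op E)X,\qquad(E\op E)X=E\op E.
\]
The first is immediate from \eqref{D2} and \eqref{D3}. Since $XX=\io_2$ and $E\op E=(U\op U)(V\op V)$, the other two follow from
\begin{gather*}
X(E\op I)X=X(U\op I)(V\op I)X=(I\op U)(I\op V)=I\op E,\\
(V\op V)X=V(V\op I)X=V(I\op V)=V\op V.
\end{gather*}

By the interchange law, every morphism is a composite of terms $\io_k\op g\op\io_l$ with $g$ a tensor generator. These are on our list unless $g\in\{U,V\}$ and $l>0$. In that case we reduce $l$ using $U\op I=X(I\op U)$ or $V\op I=(I\op V)X$.
\end{proof}

\section{\boldmath The semigroup $M\wr\Sing(\I_n)$}\label{sec:sing}

In this section $n\ge2$, and the presentations to be proved are semigroup presentations. The notation of Section \ref{sec:cat} is no longer in use.

\subsection[Presentation for $\Sing(M_0^n)$]{\boldmath Presentation for $\Sing(M_0^n)$}\label{ss:tuples}

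Put $\Sing(M_0^n)=M_0^n\setminus M^n$. The \emph{tuple letters} are $e_i$ ($i\in\bn$) and $x^{(i;j)}$ ($x\in X_M$, and $i,j\in\bn$ distinct). The letter $e_i$ evaluates as in Subsection \ref{ss:first}, and $x^{(i;j)}$ evaluates to the tuple with $\ol x$ in position $i$, $0$ in position $j$, and $1$ elsewhere. With the convention $\io^{(i;j)}=e_j$, the relations are
\begin{gather}
e_i^2=e_i,\qquad e_ie_j=e_je_i,\label{M1}\\
u^{(i;j)}=v^{(i;j)},\qquad x^{(i;k)}y^{(j;k)}=y^{(j;k)}x^{(i;k)}\quad\text{if $i\ne j$},\label{M2}\\
x^{(i;j)}e_k=e_kx^{(i;j)}=
\begin{cases}
x^{(i;j)}&\text{if $k=j$,}\\
e_ie_j&\text{if $k=i$,}\\
e_jx^{(i;k)}&\text{otherwise.}
\end{cases}\label{M3}
\end{gather}
Let $T$ be any semigroup with elements satisfying these relations, and write $0^{(i;h)}=e_ie_h$ for $i\ne h$. For fixed $h\in\bn$, the elements $z^{(i;h)}$ ($z\in X_0$, $i\ne h$) lie in the \emph{local monoid} $e_hTe_h$, whose identity is $e_h$. Let $L_h$ be the submonoid they generate.

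\begin{lemma}\label{lem:labels}
The elements $z^{(i)}=z^{(i;h)}$ of $L_h$ satisfy \eqref{A1} and \eqref{A2}. Moreover, $e_hg\in L_h$ for every tuple letter $g$.
\end{lemma}

\begin{proof}
The relations not involving $0$ are \eqref{M2}, and those involving $0$ are immediate from \eqref{M1} and \eqref{M3}. Next, $e_he_j$ is $e_h$ or $0^{(j;h)}$. By \eqref{M3}, $e_hx^{(i;j)}$ is $x^{(i;h)}$, $0^{(j;h)}$ or $0^{(j;h)}x^{(i;h)}$.
\end{proof}

This lemma is all that the main theorem requires about tuples. It also yields \cite[Theorem 5.20]{CE}, which we record in passing.

\begin{theorem}
For $n\ge2$, relations \eqref{M1}--\eqref{M3} present the semigroup $\Sing(M_0^n)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:labels} and \ref{lem:univ}, evaluation maps $L_h$ bijectively onto the copy of $M_0^{n-1}$ consisting of the tuples that vanish at $h$. If $\ol w$ is such a tuple, then $w$ contains a letter $e_h$ or $x^{(i;h)}$. Since $e_h$ is a central idempotent, $w=e_hw$, and this lies in $L_h$ by Lemma \ref{lem:labels}. So each element of $\Sing(M_0^n)$ has exactly one preimage.
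\end{proof}

\subsection[Presentation for $M\wr\Sing(\I_n)$]{\boldmath Presentation for $M\wr\Sing(\I_n)$}\label{ss:main}

To the tuple letters add letters $f_{i,j}$, for distinct $i,j\in\bn$. The partial permutation $\ol f_{i,j}$ is undefined at $i$, sends $j$ to $i$, and fixes all other points. Its domain has a hole at $i$ and its image has a hole at $j$, so we think of it as moving a hole from $i$ to $j$.

The relations are \eqref{M1}--\eqref{M3}, together with the following, in which $i,j,k,l$ are distinct:
\begin{gather}
f_{i,j}f_{j,i}=e_i,\qquad f_{i,j}f_{j,i}f_{i,j}=f_{i,j},\label{F1}\\
f_{i,j}^3=f_{i,j}^2=f_{j,i}^2,\label{F2}\\
f_{i,j}f_{i,k}=f_{j,k}f_{i,j}=f_{i,k}f_{j,k},\label{F3}\\
f_{k,i}f_{i,j}f_{j,k}=f_{k,j}f_{j,i}f_{i,k},\label{F4}\\
f_{k,i}f_{i,j}f_{j,k}f_{k,l}=f_{k,l}f_{l,i}f_{i,j}f_{j,l},\label{F5}\\
f_{i,j}x^{(i;j)}=x^{(j;i)}f_{i,j},\qquad f_{i,j}x^{(k;j)}=x^{(k;i)}f_{i,j}.\label{F6}
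\end{gather}
The presentation in \cite[Theorem 5.37]{CE} consists of these and six more families:
\begin{equation}\label{extra}
\begin{aligned}
f_{i,j}f_{k,l}&=f_{k,l}f_{i,j},\qquad& f_{i,j}x^{(i;k)}&=x^{(j;k)}f_{i,j},\qquad& f_{i,j}x^{(k;i)}&=x^{(k;i)}e_j,\\
f_{i,j}f_{j,i}&=f_{i,k}f_{k,i},& f_{i,j}x^{(k;l)}&=x^{(k;l)}f_{i,j},& f_{i,j}x^{(j;k)}&=f_{i,j}f_{k,j}.
\end{aligned}
\end{equation}
Here too the indices are distinct, except that in the last column $k$ takes all values for which the letters exist.

\begin{theorem}\label{thm:main}
For any monoid $M$ and any $n\ge2$, relations \eqref{M1}--\eqref{M3} and \eqref{F1}--\eqref{F6}, with or without \eqref{extra}, present the semigroup $M\wr\Sing(\I_n)$.
\end{theorem}

\begin{proof}
Let $T$ be the semigroup presented without \eqref{extra}. As \eqref{extra} holds in $M\wr\Sing(\I_n)$, it suffices to show that evaluation is bijective on $T$. We first show that the relations detect holes.

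\begin{lemma}\label{lem:holes}
For distinct $i,j,k$ we have
\begin{equation}\label{eq:ef}
e_if_{i,j}=f_{i,j}=f_{i,j}e_j,\qquad e_jf_{i,j}=e_ie_j=f_{i,j}e_i,\qquad e_kf_{i,j}=f_{i,j}e_k.
\end{equation}
For $w\in T$, we have $e_hw=w$ if $h\notin\dom(\ol w)$, and $we_h=w$ if $h\notin\im(\ol w)$.
\end{lemma}

\begin{proof}
The first part of \eqref{eq:ef} is \eqref{F1}. By \eqref{F2}, any word in $f_{i,j}$ and $f_{j,i}$ with two equal adjacent letters equals $f_{i,j}^2$. This applies to all three terms in the second part, on writing $e_i=f_{i,j}f_{j,i}$ and $e_j=f_{j,i}f_{i,j}$. For the third part, two uses of \eqref{F3} give
\[
e_kf_{i,j}=f_{k,j}f_{j,k}f_{i,j}=f_{k,j}f_{i,k}f_{j,k}=f_{i,j}f_{k,j}f_{j,k}=f_{i,j}e_k.
\]
By \eqref{M1}, \eqref{M3} and \eqref{eq:ef}, every letter $g$ satisfies $e_hg=ge_{h\ol g}$ if $h\in\dom(\ol g)$, and $e_hg=g$ otherwise. So if $h\notin\dom(\ol w)$, the idempotent in $e_hw$ travels along the string starting at $h$, and is absorbed where that string ends. The statement about images is dual.
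\end{proof}

For distinct $h,i,j$ define
\[
t_{i,j;h}=f_{h,i}f_{i,j}f_{j,h}\in e_hTe_h.
\]
This moves a hole around a triangle, and its value is $\tau_{i,j}$ with string $h$ deleted. Relation \eqref{F4} says that $t_{i,j;h}=t_{j,i;h}$. Let $Y_h$ be the set of all symbols $t_{i,j;h}$ and $z^{(i;h)}$ with last index $h$, and let $C_h\supseteq L_h$ be the submonoid of $e_hTe_h$ that they generate. For $g\in Y_h$ and $\pi\in\S_n$, let $g^\pi\in Y_{h\pi}$ be the symbol obtained by applying $\pi$ to every index of $g$.

\begin{lemma}\label{lem:slide}
If $h\ne k$ and $g\in Y_k$, then $f_{h,k}\,g=g^{\tau_{h,k}}f_{h,k}$. Hence $f_{h,k}C_k\subseteq C_hf_{h,k}$.
\end{lemma}

\begin{proof}
For $g=x^{(i;k)}$ this is \eqref{F6}, and for $g=0^{(i;k)}$ it follows from \eqref{eq:ef}. For $g=t_{i,j;k}$ with $h\ne i,j$ it is \eqref{F5}. Given the symmetry \eqref{F4}, the only other case is
\[
f_{h,k}t_{i,h;k}=f_{h,k}f_{k,i}f_{i,h}f_{h,k}=t_{k,i;h}f_{h,k}.\qedhere
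\]
\end{proof}

The next two lemmas determine $e_nTe_n$. We identify $M\wr\I_{n-1}$ with the set of elements of $M\wr\Sing(\I_n)$ that have $n$ in neither their domain nor their image.

\begin{lemma}\label{lem:local}
Evaluation maps $C_n$ bijectively onto $M\wr\I_{n-1}$.
\end{lemma}

\begin{proof}
Write $t_{i,j}=t_{i,j;n}$. Using \eqref{F4}, and then cancelling from the middle with \eqref{F1},
\[
t_{i,j}^2=f_{n,i}f_{i,j}f_{j,n}\cdot f_{n,j}f_{j,i}f_{i,n}=e_n.
\]
Since $\tau_{j,n}\tau_{i,j}\tau_{n,i}=\tau_{i,j}$, three applications of Lemma \ref{lem:slide} give
\begin{equation}\label{eq:t}
t_{i,j}\,g=g^{\tau_{i,j}}t_{i,j}\qquad\text{for all $g\in Y_n$.}
\end{equation}
Put $s_i=t_{i,i+1}$ for $i<n-1$, and $z^{(i)}=z^{(i;n)}$ for $i<n$. These elements generate $C_n$, because $t_{i,j+1}=s_jt_{i,j}s_j$ for $i<j<n-1$. They evaluate to the generators of $M\wr\I_{n-1}$ in Theorem \ref{thm:mon}, so by Lemma \ref{lem:univ} we need only check the relations of that theorem.

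Relations \eqref{Cox} and \eqref{A3} follow from $s_i^2=e_n$ and \eqref{eq:t}; in particular, $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$ both equal $t_{i,i+2}$. Relations \eqref{A1} and \eqref{A2} hold by Lemma \ref{lem:labels}. Relation \eqref{A4} reads $e_ie_{i+1}e_n\,t_{i,i+1}=e_ie_{i+1}e_n$. It holds because $e_ie_{i+1}e_n$ absorbs each of the three letters of $t_{i,i+1}$, by the second part of \eqref{eq:ef}.
\end{proof}

From now on put $f_{h,h}=e_h$. Then \eqref{F1}, the first two parts of \eqref{eq:ef}, and the inclusion in Lemma \ref{lem:slide} remain true when the two indices coincide.

\begin{lemma}\label{lem:generate}
We have $e_nTe_n=C_n$.
\end{lemma}

\begin{proof}
Put $D_h=C_nf_{n,h}$ for $h\in\bn$. We claim that $D=D_1\cup\cdots\cup D_n$ is a right ideal of $T$.

If $g$ is a tuple letter, then Lemmas \ref{lem:labels} and \ref{lem:slide} give $f_{n,h}g=f_{n,h}e_hg\in f_{n,h}C_h\subseteq D_h$. So $D_hg\subseteq D_h$. Next, for all $i,j\in\bn$,
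\[
f_{n,i}f_{i,j}=(f_{n,i}f_{i,j}f_{j,n})f_{n,j}.
\]
The bracketed factor is $t_{i,j;n}$ if $i,j,n$ are distinct, and $e_n$ otherwise. So $D_if_{i,j}\subseteq D_j$. Since $e_he_i=e_if_{h,i}$, these two inclusions give, for every $h$,
\[
D_hf_{i,j}=D_he_he_if_{i,j}=D_he_if_{h,i}f_{i,j}\subseteq D_hf_{h,i}f_{i,j}\subseteq D_j.
\]
This proves the claim. As $e_n\in D$, we obtain $e_nTe_n\subseteq De_n$. Finally, $De_n\subseteq C_n$ because $f_{n,h}e_n=e_ne_h\in C_n$.
\end{proof}

We can now finish the proof of the theorem. Let $a\in M\wr\Sing(\I_n)$, and choose $i\notin\dom(a)$ and $j\notin\im(a)$. Then $\ol f_{n,i}\,a\,\ol f_{j,n}$ lies in $M\wr\I_{n-1}$. By Lemmas \ref{lem:local} and \ref{lem:generate}, it is the value of a unique $c\in e_nTe_n$. The element $f_{i,n}cf_{n,j}$ has value $\ol e_ia\ol e_j=a$. Conversely, if $w\in T$ has value $a$, then $f_{n,i}wf_{j,n}=c$ by uniqueness, and Lemma \ref{lem:holes} gives
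\[
w=e_iwe_j=f_{i,n}(f_{n,i}wf_{j,n})f_{n,j}=f_{i,n}cf_{n,j}.
\]
So $a$ has exactly one preimage in $T$.
\end{proof}

\begin{remark}
Take $M=\{1\}$, with $X_M$ and $R_M$ empty. Relations \eqref{M1} follow from \eqref{F1} and \eqref{F2}, since $e_ie_j=f_{i,j}^2=e_je_i$ for $i\ne j$. Eliminating the letters $e_i$ replaces $f_{i,j}f_{j,i}=e_i$ by $f_{i,j}f_{j,i}=f_{i,k}f_{k,i}$. Theorem \ref{thm:main} then becomes East's presentation for $\Sing(\I_n)$ \cite[Theorem 2.1]{East15}, and shows that its relations $f_{i,j}f_{k,l}=f_{k,l}f_{i,j}$ may be omitted.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AMW} T.~Aird, J.~D. Mitchell and M.~T. Whyte. Short presentations for transformation monoids. arXiv:2406.19294.

\bibitem{CDEGZ} S.~Carson, I.~Dolinka, J.~East, V.~Gould and R.~Zenab. Product decompositions of semigroups induced by action pairs. arXiv:2204.13833.

\bibitem{CE} C.~Clark and J.~East. Presentations for wreath products involving symmetric inverse monoids and categories. \emph{J. Algebra}, 620:630--668, 2023. Theorem numbers refer to arXiv:2204.06992.

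\bibitem{EEF} D.~Easdown, J.~East and D.~G. FitzGerald. Presentations of factorizable inverse monoids. \emph{Acta Sci. Math. (Szeged)}, 71:509--520, 2005.

\bibitem{East06} J.~East. A presentation of the singular part of the symmetric inverse monoid. \emph{Comm. Algebra}, 34(5):1671--1689, 2006.

\bibitem{East15} J.~East. A symmetrical presentation for the singular part of the symmetric inverse monoid. \emph{Algebra Universalis}, 74:207--228, 2015.

\bibitem{EastCat} J.~East. Presentations for tensor categories. \emph{J. Comb. Algebra}, doi:10.4171/JCA/82; arXiv:2005.01953.

\bibitem{Feng} Y.-Y. Feng, A.~Al-Aadhami, I.~Dolinka, J.~East and V.~Gould. Presentations for singular wreath products. \emph{J. Pure Appl. Algebra}, 223:5106--5146, 2019.

\bibitem{Higgins} P.~J. Higgins. Presentations of groupoids, with applications to groups. \emph{Proc. Cambridge Philos. Soc.}, 60:7--20, 1964.

\bibitem{Moore} E.~H. Moore. Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters. \emph{Proc. London Math. Soc.}, 28:357--366, 1897.

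\bibitem{Popova} L.~M. Popova. Defining relations in some semigroups of partial transformations of a finite set (in Russian). \emph{Uchenye Zap. Leningrad Gos. Ped. Inst.}, 218:191--212, 1961.

\bibitem{Ruskuc} N.~Ru\v{s}kuc. Presentations for subgroups of monoids. \emph{J. Algebra}, 220:365--380, 1999.

\bibitem{RY} N.~Ru\v{s}kuc and Z.~Yayi. Relational depth of transformation semigroups and their ideals. arXiv:2604.02495.

\bibitem{Wilson} R.~M. Wilson. Graph puzzles, homotopy, and the alternating group. \emph{J. Combin. Theory Ser. B}, 16:86--96, 1974.

\end{thebibliography}

\end{document}
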